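\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjP}{Conjecture P}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
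\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title{$p^\infty$--Selmer ranks in $\Z_p^d$-extensions and $p$-adic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11R23, 11G50, 11J81}

\begin{document}

\begin{abstract}
Self-duality can force the rank of an abelian variety to grow in a $\Z_p$-extension, and conjectures of Mazur predict that nothing else does. We deduce this from a case of the $p$-adic period conjecture for $1$-motives, for every abelian variety with good ordinary reduction above $p$ and every $\Z_p^d$-extension of every number field. Together with finiteness of $\Sha$, the same hypothesis gives the cotorsion conjectures of Mazur and Harris.
\end{abstract}

\maketitle

\section*{Introduction}

Duality often determines a Selmer rank modulo $2$. For example, Bell \cite{Bell} has shown that complex multiplication makes the $p^\infty$--Selmer rank even. When the answer is odd we get a lower bound, and in an anticyclotomic $\Z_p$-extension this can force the Selmer rank to grow at every layer \cite{MR}. One would like to know that, far enough up a tower, parity is the whole story.

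Mazur made two conjectures of this kind for an abelian variety $A$ over a number field $K$, with good ordinary reduction above $p$. The first says that over the cyclotomic $\Z_p$-extension the Mordell--Weil group is finitely generated and the Selmer group is cotorsion \cite{Maz72}. The second, the growth number conjecture, concerns an elliptic curve over $\Q$ and an imaginary quadratic field $K$. It predicts that the rank can be unbounded only in the anticyclotomic $\Z_p$-extension (\cite{Maz84}, \S18).

For elliptic curves over $\Q$ and abelian fields $K$, the first conjecture is a theorem of Kato \cite{Kato} and Rohrlich \cite{Roh}. The anticyclotomic direction was treated by Cornut \cite{Cor} and Vatsal \cite{Vat}; see \cite{Lim} for recent partial results in the other directions. These theorems rest on Euler systems, which are not available for general $A$ and $K$.

Another approach is due to Schneider \cite{Sch}: the Selmer group is cotorsion if $\Sha[p^\infty]$ is finite and the $p$-adic height is non-degenerate. This cannot explain the second conjecture. Indeed, if an elliptic curve has rank one over an imaginary quadratic field, the height of a generator is a linear form on the plane of $\Z_p$-valued characters, so it vanishes in some direction, and this need not be the anticyclotomic one. We will use heights at infinitely many layers at once, and so will not need non-degeneracy at any of them.

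Let $K_\infty/K$ be a $\Z_p^d$-extension. For a character $\chi$ of its Galois group, of finite order, put
\[
I_\chi=\Ind_K^{\Q}\bigl(V_p(A)\otimes\bar{\Q}_p(\chi)\bigr).
\]
Each irreducible constituent $W$ of $I_\chi$ has a Mordell--Weil rank $\rk(W)$ (Definition \ref{def:rank}), and these add up to the multiplicity of $\chi$ in $A(K_\infty)\otimes\bar{\Q}_p$. Our result depends on Conjecture P, stated below, which says that $p$-adic integrals of the third kind satisfy no unexpected algebraic relations.

\begin{theorem}\label{thm:main}
Assume Conjecture P. Let $A$ be an abelian variety over a number field $K$ with good ordinary reduction above $p$, and $K_\infty/K$ any $\Z_p^d$-extension. For all but finitely many $\chi$, every irreducible constituent $W$ of $I_\chi$ has $\rk(W)\leq1$, and $\rk(W)=0$ unless $W$ is symplectic.
\end{theorem}

Heegner points show that the symplectic exception is needed. Call the $\Z_p$-extension cut out by $\ell:G_K\to\Z_p$ \emph{potentially anticyclotomic} if there is $\sigma\in G_\Q$ with $\ell(\sigma g\sigma^{-1})=-\ell(g)$ for all $g$ in some open subgroup. The cyclotomic extension never has this property, and over an imaginary quadratic field only the anticyclotomic extension does.

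\begin{corollary}\label{cor:mazur}
In the situation of Theorem \ref{thm:main}, suppose $K_\infty$ contains no potentially anticyclotomic $\Z_p$-extension of $K$. Then $A(K_\infty)$ has finite rank, and in the cyclotomic case it is finitely generated. If $\Sha(A/L)[p^\infty]$ is finite for all layers $L$, the $p^\infty$--Selmer ranks are bounded and $\Sel(A/K_\infty)$ is cotorsion.
\end{corollary}

We also obtain the conjecture which originates in work of Harris \cite{Har} on division fields.

\begin{corollary}\label{cor:harris}
Assume Conjecture P, let $A/K$ be as above, and suppose $\Sha(A/L)[p^\infty]$ is finite for all finite $L/K$. Let $M/K$ be a Galois extension which contains the cyclotomic $\Z_p$-extension and is ramified at finitely many primes, with group $\mathcal H$ a torsion-free pro-$p$ $p$-adic Lie group. Then $\Sel(A/M)$ is $\Z_p[[\mathcal H]]$-cotorsion.
\end{corollary}

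These results are conditional: we do not prove Conjecture P, and to our knowledge it is open. Its analogue for tori is the algebraic independence of $p$-adic logarithms, of which OpenAI have announced a proof (see \cite{Anab}, \S3). They have also announced the finiteness of $\Sha$ (see \cite{Geh}, \S1). Theorem \ref{thm:main} uses neither announcement. Given the second, all the statements above are reduced to a single transcendence problem, in which no Selmer group, $L$-function or Frobenius matrix appears.

The proof runs as follows. Given infinitely many counterexamples $\chi$, we find a direction in which the $p$-adic height vanishes \emph{identically} on the new points for infinitely many of them. Heights are not periods, since they also involve the ordinary splitting and the chosen direction. However, these contribute only finitely many unknown constants, so all but finitely many of the resulting relations must hold for formal reasons. The only such reason turns out to be that $W$ is symplectic of rank one.

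That universal norms have height zero goes back to Mazur--Tate \cite{MT}, Schneider \cite{Sch} and Perrin-Riou \cite{PR}. For CM elliptic curves, Bertrand \cite{Bert} proved non-vanishing of heights by transcendence, and Rubin applied this to universal norms in the appendix to \cite{AH}. Our contribution is the elimination of the unknown constants and the classification of the formal relations.

\subsection*{Notation}
Write $\Omega=\bar{\Q}_p$ and fix $\Qb\subset\Omega$. We normalise the logarithm by $\log p=0$. For an extension $G$ of an abelian variety by $\Gm$ or by a vector group, it extends uniquely to a homomorphism $\log:G(\Omega)\to\Lie G\otimes\Omega$ which is the usual one near the origin.

For an abelian variety $B$, its dual is $\hat B$, its $p^\infty$--Selmer group over $L$ is $\Sel(B/L)$, and $V(B)=V_p(B)\otimes\Omega$. Polarisations are denoted by $\lambda$ and Rosati involutions by $\dag$. We fix a polarisation of $A$ over $K$, and give its Weil restrictions the product polarisation. By Faltings \cite{Fal}, over any number field $V(B)$ is semisimple and the Galois maps $V(B)\to V(B')$ are given by $\Hom(B,B')\otimes\Omega$.

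Let $\Gamma=\Gal(K_\infty/K)$, and let $\hat\Gamma\cong(\Q_p/\Z_p)^d$ be its group of characters of finite order. The letter $\tau$ denotes an embedding $K\to\Qb$, and $A^\tau$ the corresponding conjugate of $A$.

\begin{definition}[Rank]\label{def:rank}
Suppose $B$ is defined over $\Q$ and $W=eV(B)$ for an idempotent $e\in\End_\Q(B)\otimes\Omega$. Put $\rk(W)=\dim e(B(\Q)\otimes\Omega)$. By Faltings' theorem this depends only on the isomorphism class of $W$. We write $W^\vee=\Hom(W,\Omega(1))$, and call $W$ \emph{symplectic} if it has a non-degenerate alternating $G_\Q$-pairing into $\Omega(1)$.
\end{definition}

\begin{definition}[Periods]\label{def:periods}
Let $(C,\lambda)$ be a polarised abelian variety over $\Qb$, and $\hat C^\natural$ the universal vector extension of $\hat C$.
\begin{itemize}
\item $\cF\subset\Omega$ is the field generated over $\Qb$ by $\log\Qb^\times$ and by the coordinates of $\log x$, for all $x\in\hat C^\natural(\Qb)$, in a $\Qb$-basis of $\Lie\hat C^\natural$.
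\item $S(C)$ is the $\Q$-vector space generated by bi-additive symbols $[P,Q]$, for $P,Q\in C(\Qb)\otimes\Q$, subject to $[P,Q]=[Q,P]$ and $[fP,Q]=[P,f^\dag Q]$ for $f\in\End(C)\otimes\Q$.
\item For $P,Q\in C(\Qb)$, let $G_Q$ be the extension of $C$ by $\Gm$ given by $\lambda(Q)$. Choose $\tilde P\in G_Q(\Qb)$ above $P$, and an invariant differential $\omega$ on $G_Q$, defined over $\Qb$, which restricts to $dx/x$. Put $t(P,Q)=\omega(\log\tilde P)$. The choices change this only by an element of $\cF$.
\end{itemize}
\end{definition}

\begin{conjP}
Suppose $C/\Qb$ has good ordinary reduction over $\Omega$. If $P_i,Q_i\in C(\Qb)$ and the symbols $[P_i,Q_i]$ are linearly independent in $S(C)$, then the numbers $t(P_i,Q_i)$ are algebraically independent over $\cF$.
\end{conjP}

This is the $p$-adic version of the weight $-2$ part of the period conjecture for $1$-motives. See \cite{Berto} for the complex conjecture and \cite{CD} for $p$-adic period conjectures of this type. The relations defining $S(C)$ account for the deficient points of \cite{JR}. We use Conjecture P only in Lemma \ref{lem:finite}.

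\section{Universal norms}

For $\chi\in\hat\Gamma$, let $s(\chi)$ be the multiplicity of $\chi$ in $\Hom(\Sel(A/L),\Q_p/\Z_p)\otimes\Omega$, where $L$ is any finite layer through which $\chi$ factors. A \emph{flat} in $\hat\Gamma$ is a coset of a divisible subgroup, and its dimension is the corank of that subgroup. We need two known results.

\begin{theorem}[\cite{Maz72}, \cite{Gre}]\label{thm:control}
Let $L_\infty/L$ be a $\Z_p^d$-extension of a number field, and suppose $A/L$ has good ordinary reduction above $p$. For each finite layer $L'$, the map
\[
\Sel(A/L')\to\Sel(A/L_\infty)^{\Gal(L_\infty/L')}
\]
has finite kernel and cokernel. If $d=1$, their orders are bounded independently of $L'$.
\end{theorem}

\begin{theorem}[\cite{Mon}]\label{thm:monsky}
The zeros in $\hat\Gamma$ of an element of $\Z_p[[\Gamma]]$ form a finite union of flats.
\end{theorem}

\begin{lemma}\label{lem:direction}
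Every infinite subset of $\hat\Gamma$ has an infinite subset $\Xi$ for which there is a surjection $\ell:\Gamma\to\Z_p$ with the following properties. Here $\hat\Gamma_\ell$ is the group of characters factoring through $\ell$.
\begin{enumerate}
\item $s(\chi\eta)\geq s(\chi)$ for all $\chi\in\Xi$ and $\eta\in\hat\Gamma_\ell$.
\item A subgroup of $\hat\Gamma$ which contains infinitely many elements of $\Xi$ contains $\hat\Gamma_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subgroup of $\hat\Gamma$ is a finite union of flats, and hence so is the intersection of two flats. Call the given set $\Xi_0$, and choose a flat $Z$ of least dimension with $Z\cap\Xi_0$ infinite. By minimality, a finite union of flats which contains infinitely many elements of $Z\cap\Xi_0$ contains $Z$. As $Z$ has positive dimension, it is stable under $\hat\Gamma_\ell$ for some $\ell$. This gives (2) for any $\Xi\subset Z\cap\Xi_0$.

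The Pontryagin dual $X$ of $\Sel(A/K_\infty)$ is finitely generated over $\Z_p[[\Gamma]]$, and $s(\chi)=\dim X\otimes_\chi\Omega$ by Theorem \ref{thm:control}. Let $s_0$ be the minimum of $s$ on $Z$. The set where $s>s_0$ is the zero set of a Fitting ideal of $X$, so it is a finite union of flats by Theorem \ref{thm:monsky}. It does not contain $Z$. Therefore $\Xi=\{\chi\in Z\cap\Xi_0:s(\chi)=s_0\}$ is infinite, and it satisfies (1).
\end{proof}

Fix such $\Xi$ and $\ell$, and take $\chi\in\Xi$. Let $L/K$ be the cyclic extension cut out by $\chi$, and $e_\chi\in\Q[\Gal(L/K)]$ the idempotent belonging to its faithful characters. A point of $A(L)$ is \emph{new} if $e_\chi$ fixes it in $A(L)\otimes\Q$. Let $L_\infty=\bigcup L_n$ be the $\Z_p$-extension of $L$ cut out by $\ell$.

\begin{lemma}\label{lem:norms}
Every new point has a non-zero multiple $P$ whose Kummer class in $\Sel_{p^m}(A/L)$ is a corestriction from $\Sel_{p^m}(A/L_n)$, for all $m$ and $n$.
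\end{lemma}

\begin{proof}
Put $R=\Z_p[[\Gal(L_\infty/K)]]$, and let $Y$ be the Pontryagin dual of $\Sel(A/L_\infty)$. The ring $R[1/p]$ is a product of principal ideal domains. The kernel of $\chi$ is a maximal ideal $\mathfrak m$, with residue field $e_\chi\Q_p[\Gal(L/K)]$. The infinitely many characters $\chi\eta$ with $\eta\in\hat\Gamma_\ell$ all factor through the same factor of $R[1/p]$. By Theorem \ref{thm:control} and Lemma \ref{lem:direction}(1), the rank of $Y$ over this factor is at least the dimension $s(\chi)$ of its fibre at $\mathfrak m$. So $Y[1/p]$ is free locally at $\mathfrak m$, and every $R$-linear map $Y\to R[1/p]/\mathfrak m$ lifts to $R[1/p]$.

Now $T_p\Sel(A/L_\infty)=\Hom(Y,\Z_p)$, and its invariants under $\Gal(L_\infty/L_n)$ are
\[
\Hom_R\bigl(Y,\Z_p[\Gal(L_n/K)]\bigr).
\]
Under this identification, traces correspond to the projections between group rings. A new point gives a map $Y\to R[1/p]/\mathfrak m$. Lift it to $R[1/p]$, multiply by a lift of $e_\chi$, and clear denominators. This exhibits a non-zero multiple of the point as the bottom term of a trace-compatible system of invariants.

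By Theorem \ref{thm:control}, $T_p\Sel(A/L_n)$ injects into these invariants, with cokernel killed by an integer independent of $n$. So a further multiple is a corestriction from every $T_p\Sel(A/L_n)$. Finally, $\varprojlim_m\Sel_{p^m}(A/L_n)$ surjects onto $T_p\Sel(A/L_n)$ with kernel $A(L_n)[p^\infty]$, so it remains only to multiply by $\#A(L)[p^\infty]$.
\end{proof}

We next recall the canonical splitting (\cite{MT}, \S\S1.9 and 5.11). For an abelian variety with good ordinary reduction, the formal completion of the Poincar\'e biextension at the origin of the special fibre has a unique splitting $\sigma$. Then $\log\circ\,\sigma$ extends uniquely to a function $\nu$ on the $\Omega$-points of the biextension which is additive for both group laws and satisfies $\nu(ax)=\log a+\nu(x)$ for $a\in\Omega^\times$. By uniqueness it is compatible with homomorphisms and with duality. So in the setting of Definition \ref{def:periods}, if $C$ has good ordinary reduction, $[P,Q]\mapsto\nu(\tilde P)$ defines a linear map
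\[
\nu:S(C)\longrightarrow\Omega/\log\Qb^\times .
\]
From now on we take $C=\Res_{K/\Q}A$. Over $\Qb$ this is $\prod_\tau A^\tau$, and we regard each $A^\tau$ as a subvariety.

View $\ell$ as an idele class character of $K$. On the units above $p$ it equals $\sum_\tau c_\tau\log\circ\,\tau$ for unique $c_\tau\in\Omega$. These are not all zero, since a $\Z_p$-extension is ramified above $p$. Restricting $\ell$ to a finite extension composes it with the norm, so the coefficient at an embedding $\rho$ of that extension is $c_\rho=c_{\rho|K}$. Let $\mathcal L$ be the $\Q$-vector space $\sum_\tau c_\tau\log\Qb^\times$.

\begin{lemma}\label{lem:height}
If $P,Q\in A(L)$ and $P$ is new, then
\[
\sum_{\rho:L\to\Qb}c_\rho\,\nu[\rho P,\rho Q]\equiv0\pmod{\mathcal L}.
\]
\end{lemma}

\begin{proof}
We may replace $P$ and $Q$ by non-zero multiples. So assume that $P$ is as in Lemma \ref{lem:norms}, and that $\lambda(Q)$ reduces to the identity component at every prime and to the origin at every prime above $p$. Then $G=G_Q$ is the generic fibre of an extension $\mathcal G$ of the N\'eron model of $A/L$ by $\Gm$ (\cite{Milne}, III, Appendix C). We write $G$ multiplicatively.

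For a finite place $v$ of $L$ we have $G(L_v)=L_v^\times\,\mathcal G(\mathcal O_v)$, so $\ord_v$ extends to a homomorphism on $G(L_v)$ with kernel $\mathcal G(\mathcal O_v)$. The local component of $\ell|_{G_L}$ at $v$ has the form
\[
\ell_v=c_v\ord_v+\sum_{\rho\mid v}c_\rho\log\circ\,\rho,
\]
where the sum is over the embeddings $L\to\Qb\subset\Omega$ inducing $v$. Applying $\sum_v\ell_v=0$ to a generator of a power of $v$ shows that $c_v\in\mathcal L$. Extend $\ell_v$ to $G(L_v)$ by
\[
h_v=c_v\ord_v+\sum_{\rho\mid v}c_\rho\,\nu\circ\rho .
\]
Choose $\tilde P\in G(L)$ above $P$. It suffices to show that $h=\sum_vh_v(\tilde P)$ is zero. This is the Mazur--Tate height, and does not depend on $\tilde P$.

We claim that there is an integer $N\geq1$ such that, for all $n\geq0$ and all places $w\mid v$ of $L_n$,
\begin{equation}\label{eq:local}
h_v\bigl(\mathrm N_{w/v}\,G(L_{n,w})\bigr)\subset N^{-1}p^n\Z_p .
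\end{equation}
By class field theory, $\ell_v$ maps norms from $L_{n,w}^\times$ into $p^n\Z_p$. Suppose first that $v$ is unramified in $L_\infty$. Then $h_v=c_v\ord_v$, and $G(L_{n,w})=L_{n,w}^\times\,\mathcal G(\mathcal O_w)$ because N\'eron models commute with unramified base change. This gives \eqref{eq:local} for any $N$.

Otherwise $v\mid p$, and the residue fields above $v$ have bounded size. Choose $N$ to kill the points of the reduction of $A$ over all of them. As $\lambda(Q)$ is in the formal group, $\sigma$ is a retraction of the formal group of $\mathcal G$ onto $\hat{\mathbb G}_m$, defined over $\mathcal O_v$. So the $N$th power of any point of $G(L_{n,w})$ lies in $L_{n,w}^\times\cdot\ker\sigma$. Since $h_v$ vanishes on $\ker\sigma$, the claim follows.

Now let $x\in\Sel_{p^n}(A/L_n)$ corestrict to the Kummer class of $P$, and consider
\[
0\to\mu_{p^n}\to G[p^n]\to A[p^n]\to0 .
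\]
Locally $x$ is the Kummer class of a point of $A$, and this point lifts to $G$ by Hilbert 90. So the image of $x$ in the Brauer group of $L_n$ is everywhere locally trivial, hence zero, and $x$ lifts to some $y\in H^1(L_n,G[p^n])$. At each $w$, $y$ differs from a Kummer class by an element of $H^1(L_{n,w},\mu_{p^n})$, so it is the Kummer class of some $g_w\in G(L_{n,w})$. For almost all $w$ it is unramified, and we take $g_w\in\mathcal G(\mathcal O_w)$.

The corestriction of $y$ has the same image in $H^1(L,A[p^n])$ as the class of $\tilde P$. It is therefore the class of $\alpha\tilde P$ for some $\alpha\in L^\times$. Thus $\alpha\tilde P$ and $\prod_{w\mid v}\mathrm N_{w/v}\,g_w$ differ by a $p^n$th power in $G(L_v)$, for every $v$. Using \eqref{eq:local} for $n$ and for $0$, we get $h\in N^{-1}p^n\Z_p$. This holds for all $n$, so $h=0$.
\end{proof}

\section{Periods}

The splitting $\nu$ differs from the period $t$ by a term depending on only finitely many new constants. Coleman \cite{Col} identified these with the unit root splitting, but we will not need to know what they are.

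\begin{lemma}\label{lem:compare}
There is a finitely generated extension $\cF'\subset\Omega$ of $\cF$ such that $\nu[P,Q]\equiv t(P,Q)\pmod{\cF'}$ for all $P,Q\in C(\Qb)$.
\end{lemma}

\begin{proof}
The points of $\hat C^\natural$ are the pairs $(G,\omega)$, with $G$ an extension of $C$ by $\Gm$ and $\omega$ an invariant differential on $G$ restricting to $dx/x$ \cite{MM}. The kernel of $\hat C^\natural\to\hat C$ is the space of invariant differentials on $C$.

For $z\in\hat C(\Omega)$, the restriction of $\nu$ to the corresponding extension is a locally analytic homomorphism extending $\log$. So it equals $\omega_z\circ\log$ for a unique such differential $\omega_z$. This gives a homomorphic section $j:\hat C(\Omega)\to\hat C^\natural(\Omega)$. Near the origin $j$ is analytic, as it is obtained by differentiating the formal splitting $\sigma$. Hence $\log j(z)=\Theta(\log z)$ for a linear map $\Theta:\Lie\hat C\otimes\Omega\to\Lie\hat C^\natural\otimes\Omega$.

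Now take $z=\lambda(Q)$, and let $x=(G_Q,\omega)\in\hat C^\natural(\Qb)$ be the pair used to define $t(P,Q)$. Then $\omega-\omega_z=\log x-\Theta(\log z)$ is a differential on $C$, and
\[
t(P,Q)-\nu(\tilde P)=\bigl(\log x-\Theta(\log z)\bigr)(\log P).
\]
The coordinates of $\log x$, $\log z$ and $\log P$ lie in $\cF$, the last because $\lambda$ is an isogeny. So we may take $\cF'$ to be generated by the entries of $\Theta$.
\end{proof}

Enlarge $\cF'$ so that it contains the $c_\tau$. Then $\nu$ induces an $\cF'$-linear map
\[
S(C)\otimes_\Q\cF'\longrightarrow\Omega/\cF'.
\]
Call its kernel $\mathcal N$. It does not depend on $\chi$, and Lemma \ref{lem:height} shows that
\begin{equation}\label{eq:kernel}
\sum_{\rho:L\to\Qb}c_\rho\,[\rho P,\rho Q]\in\mathcal N
\end{equation}
for every $\chi\in\Xi$ and all $P,Q\in A(L)$ with $P$ new.

\begin{lemma}\label{lem:finite}
Assume Conjecture P. There is a number field $F$ such that $\mathcal N$ lies in the span of the symbols $[P,Q]$ with $P,Q\in C(F)$.
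\end{lemma}

\begin{proof}
It suffices to show that $\dim\mathcal N$ is at most the transcendence degree $\delta$ of $\cF'/\cF$. Take $k$ independent elements of $\mathcal N$. They lie in the span of $n$ linearly independent symbols, with periods $t_1,\dots,t_n$. By Lemma \ref{lem:compare} the $t_i$ satisfy $k$ independent affine linear equations over $\cF'$. So $\cF'(t_1,\dots,t_n)$ has transcendence degree at most $\delta+n-k$ over $\cF$. By Conjecture P it has transcendence degree at least $n$, so $k\leq\delta$.
\end{proof}

\section{Self-duality}

Let $D=\End(C_{\Qb})\otimes\Omega$. In this section $F$ is a finite Galois extension of $\Q$, containing $K$, over which all endomorphisms of $C$ are defined. For a homomorphism $\theta$ from $G_K$ to an abelian group, define $\theta^\tau$ on $G_F$ by $g\mapsto\theta(\tilde\tau^{-1}g\tilde\tau)$, where $\tilde\tau\in G_\Q$ extends $\tau$. Then
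\begin{equation}\label{eq:mackey}
I_\chi|_{G_F}=\bigoplus_\tau V(A^\tau)\otimes\chi^\tau .
\end{equation}
Let $c$ be the operator on $I_\chi$ which is multiplication by $c_\tau$ on the summand indexed by $\tau$.

\begin{lemma}\label{lem:twists}
If the summands of \eqref{eq:mackey} indexed by $\tau$ and $\tau'$ have a common constituent, then $\chi^\tau=\chi^{\tau'}$. If they contain constituents $U$ and $U^\vee$ respectively, then $\chi^\tau\chi^{\tau'}=1$.
\end{lemma}

\begin{proof}
Since $V(C)^\vee\cong V(C)$, it suffices to show that if $U_1,U_2\subset V(C)$ are irreducible $G_F$-subrepresentations and $U_1\cong U_2\otimes\theta$ with $\theta$ of finite order, then $\theta=1$. Extend the isomorphism by zero on a $G_F$-stable complement of $U_1$. The resulting endomorphism of $V(C)$ commutes with $\ker\theta$, so it lies in $D$. It therefore commutes with $G_F$, which forces $\theta=1$.
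\end{proof}

\begin{lemma}\label{lem:operator}
For all but finitely many $\chi\in\Xi$, every irreducible $W\subset I_\chi$ has the following properties: $cW\subset W$, $cW\neq0$, and $b(cx,y)=-b(x,cy)$ for every $G_\Q$-pairing $b:W\times W\to\Omega(1)$.
\end{lemma}

\begin{proof}
For each $\tau,\tau'$ and sign $\epsilon$, the condition $\chi^\tau=(\chi^{\tau'})^\epsilon$ defines a subgroup of $\hat\Gamma$. By Lemma \ref{lem:direction}(2), either it holds for only finitely many $\chi\in\Xi$, which we discard, or $\ell^\tau=\epsilon\ell^{\tau'}$. The coefficient of $\ell^\tau$ at the inclusion $F\subset\Qb$ is $c_\tau$, so in the second case $c_\tau=\epsilon c_{\tau'}$.

By Lemma \ref{lem:twists}, $c$ is now a scalar on each $G_F$-isotypic component of $I_\chi$, and the scalars on dual components are opposite. This gives the first and third properties. The group $G_\Q$ permutes the summands of \eqref{eq:mackey} transitively, so $W$ projects non-trivially to each of them. As some $c_\tau$ is non-zero, $cW\neq0$.
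\end{proof}

Suppose from now on that $F$ also satisfies Lemma \ref{lem:finite}. Let $\chi\in\Xi$ be non-trivial on $G_F$; this excludes finitely many characters. Put $B=\Res_{L/\Q}A$, so that
\[
B(\Q)=A(L),\qquad V(B)=\bigoplus_{\rho:L\to\Qb}V(A^\rho),\qquad I_\chi\subset e_\chi V(B).
\]
Extend $c$ to $V(B)$ as multiplication by $c_\rho$ on $V(A^\rho)$. Write $\langle\ ,\ \rangle$ for the Weil pairings.

We test the relations \eqref{eq:kernel} against the $\Omega$-vector space $\Phi$ of $D$-linear maps
\[
\phi:C(\Qb)\otimes\Omega\to V(C)
\]
which vanish on $C(F)$. Over $\Qb$, $B$ is a power of $C$. So $\phi$ induces a map $B(\Q)\otimes\Omega\to V(B)$, namely $P\mapsto(\phi(\rho P))_\rho$, and this commutes with $\End_\Q(B)$. The group $G_\Q$ acts on $\Phi$ by conjugation, and
\begin{equation}\label{eq:conj}
(g\phi g^{-1})(P)=g\cdot\phi(P)\qquad\text{for }P\in B(\Q)\otimes\Omega .
\end{equation}

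\begin{lemma}\label{lem:test}
Let $P,Q\in e_\chi(B(\Q)\otimes\Omega)$.
\begin{enumerate}
\item If $\phi P=0$ for all $\phi\in\Phi$, then $P=0$.
\item $\langle c\,\phi P,\psi Q\rangle=\langle c\,\psi P,\phi Q\rangle$ for all $\phi,\psi\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $D$ is semisimple and $V(C)$ is a faithful module, so the common kernel of $\Phi$ is exactly $C(F)\otimes\Omega$. Hence $P\in A(L)\otimes\Omega$ is fixed by $G_F$. The image of $G_F$ in $\Gal(L/K)$ is non-trivial, so it has no invariants in a sum of faithful characters.

(2) On $C(\Qb)$ define $\beta(x,y)=\langle\phi x,\psi y\rangle-\langle\psi x,\phi y\rangle$. The Weil pairing is alternating and has $\dag$ as its adjoint, so $\beta$ is symmetric and $\beta(fx,y)=\beta(x,f^\dag y)$. Thus $\beta$ is a linear form on $S(C)$. It vanishes on symbols of points of $C(F)$, so its $\cF'$-linear extension kills $\mathcal N$ by Lemma \ref{lem:finite}. Applying it to \eqref{eq:kernel} gives the identity for new points of $A(L)$, and the general case follows by bilinearity.
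\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the conclusion fails for infinitely many characters, and apply Lemma \ref{lem:direction} to this set. Choose $F$ as above, and $\chi\in\Xi$ which satisfies Lemma \ref{lem:operator} and is non-trivial on $G_F$. Let $W\subset I_\chi$ be irreducible with $\rk(W)>0$. We will show that $\rk(W)=1$ and that $W$ is symplectic, which contradicts $\chi\in\Xi$.

Write $W=eV(B)$ for an idempotent $e=e_\chi ee_\chi\in\End_\Q(B)\otimes\Omega$. As $e_\chi^\dag=e_\chi$, we also have $e^\dag=e_\chi e^\dag e_\chi$. The Weil pairing is perfect between $W$ and $W'=e^\dag V(B)$, so $W'\cong W^\vee$ is irreducible. An endomorphism and its image under $\dag$ are adjoint for the N\'eron--Tate pairing, and so have the same trace on $B(\Q)\otimes\Q$. Extending this identity $\Omega$-linearly gives $\rk(W')=\rk(W)$.

Take any non-zero $P\in e(B(\Q)\otimes\Omega)$ and $Q\in e^\dag(B(\Q)\otimes\Omega)$, and put
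\[
U=\{(\phi P,\phi Q):\phi\in\Phi\}\subset W\oplus W'.
\]
By \eqref{eq:conj} this is a $G_\Q$-subrepresentation, and by Lemma \ref{lem:test}(1) it surjects onto both factors. Suppose $U=W\oplus W'$. Given $x\in W$ and $y\in W'$, choose $\phi$ and $\psi$ giving the elements $(x,0)$ and $(0,y)$. Lemma \ref{lem:test}(2) then says that $\langle cx,y\rangle=0$. This is impossible for all $x$ and $y$, since $cW$ is a non-zero subspace of $W$.

So $U$ is the graph of an isomorphism $f:W\to W'$. By Faltings' theorem $f$ lies in $e^\dag(\End_\Q(B)\otimes\Omega)e$, so it commutes with every $\phi$. Then $\phi(Q-fP)=0$ for all $\phi$, and therefore $Q=fP$. By Schur's lemma $f$ is unique up to a scalar. Keeping $P$ fixed and varying $Q$, we find that $\rk(W)=\rk(W')=1$.

Finally, $b(x,y)=\langle x,fy\rangle$ is a non-degenerate $G_\Q$-pairing on $W$, so it is symmetric or alternating. Lemmas \ref{lem:test}(2) and \ref{lem:operator} give
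\[
b(cx,y)=b(cy,x)=-b(y,cx)\qquad\text{for all }x,y\in W.
\]
If $b$ were symmetric we would get $cW=0$. Hence $b$ is alternating.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mazur}]
If the rank is infinite, then by Theorem \ref{thm:main} infinitely many $I_\chi$ have a self-dual constituent. By Lemma \ref{lem:twists}, infinitely many $\chi$ satisfy $\chi^\tau\chi^{\tau'}=1$ for one fixed pair $\tau,\tau'$. Lemma \ref{lem:direction}(2) gives a surjection $\ell:\Gamma\to\Z_p$ with $\ell^\tau=-\ell^{\tau'}$, and this cuts out a potentially anticyclotomic extension.

In the cyclotomic case $A(K_\infty)$ has finite torsion subgroup \cite{Imai}, of order $N$ say. If the rank is attained over the layer $L$, then $gP-P$ is torsion for all $P\in A(K_\infty)$ and $g\in\Gal(K_\infty/L)$. So $N\cdot A(K_\infty)\subset A(L)$, and $A(K_\infty)$ is finitely generated.

If the groups $\Sha(A/L)[p^\infty]$ are finite, then Selmer ranks equal ranks, and $s(\chi)=0$ for all but finitely many $\chi$. By Theorem \ref{thm:control} the dual of $\Sel(A/K_\infty)$ has a zero fibre, so it is torsion.
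\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:harris}]
This is a standard descent (compare \cite{CH}). Let $H\subset\mathcal H$ be the subgroup fixing the cyclotomic $\Z_p$-extension. If the dual of $\Sel(A/M)$ is not torsion, it has a non-zero map to $\Z_p[[\mathcal H]]$. It therefore has a non-zero map to $\Z_p[[\mathcal H/H']]$, for some $H'$ which is open in $H$ and normal in $\mathcal H$. The fixed field of $H'$ is the cyclotomic $\Z_p$-extension $L^{\mathrm{cyc}}$ of a number field $L$, and $\Sel(A/M)^{H'}$ has positive corank over $\Z_p[[\Gal(L^{\mathrm{cyc}}/L)]]$.

On the other hand, the cokernel of $\Sel(A/L^{\mathrm{cyc}})\to\Sel(A/M)^{H'}$ is controlled by $H^2(H',A(M)[p^\infty])$ and by the kernels of the local restriction maps at finitely many places $w$ of $L^{\mathrm{cyc}}$. For $w\nmid p$ this kernel is $H^1(H'_w,A(M_w)[p^\infty])$. For $w\mid p$ it is the same group with $A$ replaced by its reduction, since $L^{\mathrm{cyc}}_w$ is deeply ramified \cite{CG}. All these are cohomology groups of compact $p$-adic Lie groups with cofinitely generated coefficients, so they are cofinitely generated over $\Z_p$. Thus $\Sel(A/L^{\mathrm{cyc}})$ is not cotorsion, contradicting Corollary \ref{cor:mazur}.
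\end{proof}

\begin{remark}
Much less than Conjecture P is used. We need it only for $C=\Res_{K/\Q}A$, and only to know that $\mathcal N$ is finite-dimensional. For the cyclotomic extension, and so for Corollary \ref{cor:harris}, it is enough that $1$ and the $t(P_i,Q_i)$ be \emph{linearly} independent over $\cF$. Indeed, the $c_\tau$ are then all equal and can be scaled to $1$. The elements \eqref{eq:kernel} then lie in $S(C)$, and their periods lie in the finite-dimensional $\cF$-space spanned by $1$ and the entries of $\Theta$. So these elements span a finite-dimensional space, which is all that Lemma \ref{lem:test} requires.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} extends to potentially good ordinary reduction. If $K'/K$ is finite, then $I_\chi$ is a summand of the corresponding representation for $A/K'$ and $\chi|_{G_{K'}}$, and restriction of characters is finite-to-one. If moreover $\Sha[p^\infty]$ is finite in the tower, $\rk(W)$ is the Selmer rank of $W$. The theorem then says that, for all but finitely many $\chi$, this Selmer rank is determined by its parity.
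\end{remark}

\begin{thebibliography}{Maz84}

\bibitem[AH]{AH} A. Agboola and B. Howard, \emph{Anticyclotomic Iwasawa theory of CM elliptic curves}, with an appendix by K. Rubin, Ann. Inst. Fourier 56 (2006).

\bibitem[An]{Anab} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[Bel]{Bell} J. Bell, \emph{$p^\infty$--Selmer ranks of CM abelian varieties}, arXiv:2208.14563.

\bibitem[Bln]{Berto} C. Bertolin, \emph{P\'eriodes de $1$-motifs et transcendance}, J. Number Theory 97 (2002).

\bibitem[Brd]{Bert} D. Bertrand, \emph{Valeurs de fonctions th\^eta et hauteurs $p$-adiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Birkh\"auser, 1982.

\bibitem[CG]{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).

\bibitem[CH]{CH} J. Coates and S. Howson, \emph{Euler characteristics and elliptic curves II}, J. Math. Soc. Japan 53 (2001).

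\bibitem[Col]{Col} R. Coleman, \emph{The universal vectorial bi-extension and $p$-adic heights}, Invent. Math. 103 (1991).

\bibitem[Cor]{Cor} C. Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. 148 (2002).

\bibitem[CD]{CD} D. Corwin and I. Dan-Cohen, \emph{$p$-adic periods and Selmer scheme images}, arXiv:2601.16591.

\bibitem[Fal]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[Geh]{Geh} T. Gehrunger, \emph{The parity conjecture for semistable genus-$2$ Jacobians}, arXiv:2612.48326.

\bibitem[Gre]{Gre} R. Greenberg, \emph{Galois theory for the Selmer group of an abelian variety}, Compositio Math. 136 (2003).

\bibitem[Har]{Har} M. Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. 39 (1979); correction, 121 (2000).

\bibitem[Ima]{Imai} H. Imai, \emph{A remark on the rational points of abelian varieties with values in cyclotomic $\Z_p$-extensions}, Proc. Japan Acad. 51 (1975).

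\bibitem[JR]{JR} O. Jacquinot and K. Ribet, \emph{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory 25 (1987).

\bibitem[Kat]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Lim]{Lim} M. F. Lim, \emph{On Iwasawa theory of abelian varieties over $\Z_p^2$-extension with applications to Diophantine stability and integrally Diophantine extensions}, arXiv:2604.05739.

\bibitem[Maz72]{Maz72} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. 18 (1972).

\bibitem[Maz84]{Maz84} B. Mazur, \emph{Modular curves and arithmetic}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984.

\bibitem[MM]{MM} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

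\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. 166 (2007).

\bibitem[MT]{MT} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and Geometry I, Progr. Math. 35, Birkh\"auser, 1983.

\bibitem[Mil]{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Mon]{Mon} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981).

\bibitem[PR]{PR} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. 109 (1992).

\bibitem[Roh]{Roh} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem[Sch]{Sch} P. Schneider, \emph{$p$-adic height pairings II}, Invent. Math. 79 (1985).

\bibitem[Vat]{Vat} V. Vatsal, \emph{Uniform distribution of Heegner points}, Invent. Math. 148 (2002).

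\end{thebibliography}

\end{document}
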